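\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
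\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\pop}{\mathfrak{P}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[Local Weyl modules in type $C$]{A short proof of the basis theorem for\\ local Weyl modules in type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Ravinder's theorem that partition overlaid patterns index a monomial basis of every local Weyl module in type $C$. We reduce to type $A$ by factoring out an ideal of the nilpotent current algebra, and settle type $A$ by the Jacobi--Trudi identity.
\end{abstract}

\maketitle

\section{Introduction}

The current algebra $\fg[t]$ of a complex simple Lie algebra $\fg$ has, for every dominant integral weight $\lambda$, a largest finite-dimensional graded module of highest weight $\lambda$. This is the local Weyl module $W(\lambda)$ of Chari and Pressley \cite{CP}. Monomial bases of $W(\lambda)$ were found for $\fsl_2$ in \cite{CP} and for $\fsl_{r+1}$ by Chari and Loktev \cite{CL}. Raghavan, Ravinder and Viswanath \cite{RRV} indexed them by Gelfand--Tsetlin patterns decorated with partitions, called \emph{partition overlaid patterns} (POPs).

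Ravinder \cite[Theorem 3.4]{R} obtained such a basis for $\fsp_{2r}$; it is stated below as Theorem~\ref{main}. The difficult part is that the monomials span. His proof, the only one we know of, filters $W(\lambda)$ by a total order on $\NN^{4r-2}$ and controls the error terms of a series of commutations. It relies on Shtepin's branching theorem for $\fsp_{2r-1}$ \cite{S} and on the straightening arguments of \cite{CL}. Related results in type $C$ are Naoi's dimension formula \cite{N} and Makedonskyi's basis of the algebra of dual global Weyl modules \cite{Mak}.

The proof given here uses none of these results and no order on monomials. It has three steps. First, a general lemma reduces the problem to spanning the coinvariants of $W(\lambda)$ under the negative nilpotent part of $\fsp_{2r-2}[t]$ (Lemma~\ref{lift}). Second, these coinvariants are the same as those of a local Weyl module for $\fsl_{r+1}[t]$ under the negative nilpotent part of $\fsl_{r-1}[t]$ (Proposition~\ref{transfer}). Third, when the rank is lowered by one in type $A$, each weight space of the coinvariants is a ring of symmetric polynomials modulo an \emph{ideal}. One family of relations therefore suffices, and the Jacobi--Trudi identity supplies the others (Proposition~\ref{typeA}). Apart from textbook facts about simple Lie algebras and Schur polynomials, everything we need is proved below.

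The second and third steps carry over to current algebras Zhelobenko's method of indicator systems \cite{Z}. The closest precedent for the second is Yacobi's theorem \cite[Theorem 3.1]{Y}, proved by that method, that passing to a corner of a symplectic matrix identifies the multiplicity spaces for $Sp_{2r}\supset Sp_{2r-2}$ with those for $GL_{r+1}\supset GL_{r-1}$. Molev and Yakimova \cite{MY} use the same comparison, and an analogue of the first step, to construct monomial bases of irreducible modules. Symmetric polynomials appear in rank one already in \cite[\S6]{CP}; see \cite{KM} for the action of Cartan currents on them and its relation to the cohomology of Grassmannians. For linear independence we follow \cite{CL,R} and compare the number of patterns with the dimension of a fusion product \cite{FL}.

\section{Notation and Preliminaries}

We write $\NN=\{0,1,2,\dots\}$. For a complex Lie algebra $\fa$, the enveloping algebra is $\bU(\fa)$, and $\fa[t]=\fa\otimes\CC[t]$ is graded by the degree in $t$. We identify $x$ with $x\otimes1$.

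\subsection{}
Let $\fs=\fn^-\oplus\fh\oplus\fn^+$ be a simple Lie algebra with simple roots $\alpha_i$, Chevalley generators $e_i,\alpha_i^\vee,f_i$ and fundamental weights $\varpi_i$. Let $\lambda=\sum m_i\varpi_i$ with $m_i\in\NN$, and let $V(\lambda)$ be the irreducible $\fs$-module of highest weight $\lambda$. The \emph{local Weyl module} $W(\lambda)$ is the graded $\fs[t]$-module with one generator $w_\lambda$, of degree zero, and relations
\begin{equation}\label{rel}
\fn^+[t]\,w_\lambda=0,\qquad (H\otimes t^s)\,w_\lambda=\delta_{s,0}\,\lambda(H)\,w_\lambda\quad(H\in\fh,\ s\in\NN),\qquad f_i^{m_i+1}w_\lambda=0.
\end{equation}
By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $W(\lambda)=\bU(\fn^-[t])w_\lambda$. To start inductions we also allow $\fs=0$, whose only local Weyl module is $\CC$.

\subsection{}\label{sym}
For $x\in\fs$ and $\ell\in\NN$, define a linear map $p\mapsto x^\ell\langle p\rangle$ from $\CC[t_1,\dots,t_\ell]$ to $\bU(\fs[t])$ by
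\[
x^\ell\langle t_1^{s_1}\cdots t_\ell^{s_\ell}\rangle=(x\otimes t^{s_1})\cdots(x\otimes t^{s_\ell}).
\]
The factors commute, so averaging $p$ over permutations of the variables does not change $x^\ell\langle p\rangle$.

Let $\Lambda_\ell$ be the algebra of symmetric polynomials in $t_1,\dots,t_\ell$, and let $h_k$ be the sum of all monomials of degree $k$. We use the following facts \cite[I.2--I.3]{Mac}. The power sums $t_1^k+\dots+t_\ell^k$, $k\ge1$, generate $\Lambda_\ell$. The Schur polynomials $S_\kappa$, for $\kappa_1\ge\dots\ge\kappa_\ell\ge0$, form a basis of $\Lambda_\ell$. The polynomial $S_\kappa$ has degree at most $\kappa_1$ in each variable, and $S_\kappa=\det(h_{\kappa_a-a+b})_{a,b=1}^{\ell}$ (the Jacobi--Trudi identity).

The next lemma is a consequence of Garland's identity \cite{G}. For the proof by differentiation, compare \cite[\S2]{BW}.

\begin{lemma}\label{garland}
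Let $e,H,f$ be the standard basis of $\fsl_2$. Suppose that a vector $w$ of an $\fsl_2[t]$-module is killed by $e\otimes t$, by $H\otimes t^s$ for all $s>0$, and by $f^{m+1}$. Then $f^\ell\langle h_k\rangle\,w=0$ for all $k,\ell\in\NN$ with $k+\ell>m$.
\end{lemma}

\begin{proof}
Put $F=\sum_{s\ge0}(f\otimes t^s)u^s$ and $G=[e\otimes t,F]=\sum_{s\ge0}(H\otimes t^{s+1})u^s$. Then $Gw=0$ and $[G,F]=-2F'$, where the prime denotes $d/du$. Hence, for $n\in\NN$,
\[
(e\otimes t)F^{n+1}w=\sum_{a=0}^nF^{n-a}GF^aw=-\sum_{a=1}^n2a\,F^{n-1}F'w=-(n+1)(F^n)'w.
\]
So $(e\otimes t)^kF^{k+\ell}w$ is a non-zero multiple of the $k$th derivative of $F^\ell w=\sum_ju^jf^\ell\langle h_j\rangle w$. Now set $u=0$ and use $f^{k+\ell}w=0$.
\end{proof}

\begin{corollary}[\cite{CP}]\label{findim}
The module $W(\lambda)$ is finite-dimensional.
\end{corollary}

\begin{proof}
The space $\bU(\fs)w_\lambda$ is finite-dimensional and $\operatorname{ad}\fs$ is locally finite on $\bU(\fs[t])$, so $W(\lambda)$ is a sum of finite-dimensional $\fs$-modules. Its set of weights is thus stable under the Weyl group and bounded above by $\lambda$, hence finite. Lemma~\ref{garland} with $\ell=1$, applied to each positive root, shows that $\fn^-\otimes t^N\CC[t]$ kills $w_\lambda$ for large $N$. By PBW, each weight space is finite-dimensional.
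\end{proof}

\subsection{}\label{matrices}
We realize $\fg=\fsp_{2r}$ as in \cite{R}. Rows and columns are labelled $1,\dots,r,-r,\dots,-1$, in this order, and $\fg$ is defined by $a_{i,j}=-\operatorname{sgn}(ij)\,a_{-j,-i}$. The Cartan subalgebra has basis $E_{i,i}-E_{-i,-i}$, with dual basis $\varepsilon_i$. The strictly lower triangular subalgebra $\fn^-_r$ has basis
\begin{align*}
x^-_{i,j}&=E_{j+1,i}-E_{-i,-j-1}&&\text{of weight }\varepsilon_{j+1}-\varepsilon_i&&(1\le i\le j<r),\\
x^-_{i,\overline j}&=E_{-j,i}+E_{-i,j}&&\text{of weight }-\varepsilon_i-\varepsilon_j&&(1\le i<j\le r),\\
x^-_{i,\overline i}&=E_{-i,i}&&\text{of weight }-2\varepsilon_i&&(1\le i\le r).
\end{align*}
We take $f_i=x^-_{i,i}$ for $i<r$ and $f_r=x^-_{r,\overline r}$. A dominant weight $\sum\lambda_i\varepsilon_i$ is written as an integer sequence $\lambda=(\lambda_1\ge\dots\ge\lambda_r\ge0)$; then $m_i=\lambda_i-\lambda_{i+1}$, where $\lambda_{r+1}=0$. The subalgebras $\fsp_{2r-2}\subset\fg$ and $\fn^-_{r-1}\subset\fn^-_r$ consist of the matrices whose rows and columns $\pm r$ vanish.

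We embed $\fsl_n$ in the upper left corner of $\fsl_{n+1}$. Its strictly lower triangular subalgebra is denoted by $\fm_n$ and is generated by the $f_i=E_{i+1,i}$; in particular $\fm_0=\fm_1=0$. A non-increasing integer sequence $\mu$ of length $n$ defines a dominant weight of $\fsl_n$. We write $\tW(\mu)$ for its local Weyl module and $\tw_\mu$ for the generator.

\section{The main result}

\subsection{}
We recall the patterns of \cite{R}, building them one row at a time.

\subsubsection{Overlaid rows}
Let $\mu=(\mu_1\ge\dots\ge\mu_{j+1})$ be an integer sequence. Denote by $\bF(\mu)$ the set of pairs $(\eta,\bs)$, where $\eta=(\eta_1,\dots,\eta_j)$ is an integer sequence with $\mu_i\ge\eta_i\ge\mu_{i+1}$, and $\bs=(s_1,\dots,s_j)$ is a list of integer sequences
\[
0\le s_i(1)\le\dots\le s_i(\ell_i)\le\eta_i-\mu_{i+1},\qquad \ell_i=\mu_i-\eta_i.
\]
For a given $\eta$ there are $\prod_i\binom{\mu_i-\mu_{i+1}}{\ell_i}$ choices of $\bs$. We attach to $\bs$ the monomial
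\[
\bx_{\overline j}(\bs)=\prod_{i=1}^j\prod_{a=1}^{\ell_i}\bigl(x^-_{i,\overline j}\otimes t^{s_i(a)}\bigr).
\]
Replacing $x^-_{i,\overline j}$ by $x^-_{i,j}$ defines $\bx_j(\bs)$, and replacing it by $E_{j+1,i}\in\fsl_{j+1}$ defines $\by_j(\bs)$. Within each of these products the factors commute. If $j=0$, then $\bF(\mu)$ has one element and the products equal $1$.

\subsubsection{Partition overlaid patterns}
Let $\lambda$ be a dominant weight of $\fg$. A \emph{POP} $\pop$ with bounding sequence $\lambda^r=\lambda$ is a collection
\[
(\eta^j,\bs_{\overline j})\in\bF(\lambda^j,0)\quad(1\le j\le r),\qquad
(\lambda^j,\bs_j)\in\bF(\eta^{j+1})\quad(1\le j<r),
\]
where $(\lambda^j,0)$ is $\lambda^j$ with a zero appended. The rows $\eta^1,\lambda^1,\dots,\eta^r,\lambda^r$ form its underlying \emph{pattern}. Let $\PP^r_\lambda$ be the set of these POPs, and put
\[
v_\pop=\bx_{\overline1}(\bs_{\overline1})\,\bx_1(\bs_1)\,\bx_{\overline2}(\bs_{\overline2})\cdots\bx_{r-1}(\bs_{r-1})\,\bx_{\overline r}(\bs_{\overline r}).
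\]
For $r=0$ there is one POP, with monomial $1$. For $r\ge1$, an element $\pop\in\PP^r_\lambda$ amounts to a choice of
\begin{equation}\label{two}
(\eta,\bs)\in\bF(\lambda,0),\qquad(\nu,\bs')\in\bF(\eta),
\end{equation}
followed by a choice of $\pop'\in\PP^{r-1}_\nu$, and $v_\pop=v_{\pop'}\,\bx_{r-1}(\bs')\,\bx_{\overline r}(\bs)$. Write $|\eta|$ for the sum of the entries of $\eta$. Adding the weights listed in \S\ref{matrices}, we find that
\begin{equation}\label{weight}
\bx_{r-1}(\bs')\,\bx_{\overline r}(\bs)\,w_\lambda\quad\text{has weight}\quad\sum_{i<r}\nu_i\varepsilon_i+(2|\eta|-|\lambda|-|\nu|)\,\varepsilon_r.
\end{equation}

\subsection{}
Before stating the theorem we count the POPs and bound $\dim W(\lambda)$ from below. Put $d_{n,i}=\binom ni-\binom n{i-2}$. For $\fsp_{2r}$ one has $\dim V(\varpi_i)=d_{2r,i}$ \cite[VIII, \S13.3]{B}.

\begin{proposition}\label{count}
We have $|\PP^r_\lambda|=\prod_{i=1}^rd_{2r,i}^{\,m_i}$.
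\end{proposition}

\begin{proof}
Set $D_n(\mu)=\prod_{i\ge1}d_{n,i}^{\,\mu_i-\mu_{i+1}}$, where $\mu$ is extended by zeros and $0^0=1$. Since $d_{n,0}=1$ and $d_{n,i}+d_{n,i-1}=d_{n+1,i}$, the binomial theorem gives
\begin{equation}\label{pascal}
\sum_{(\eta,\bs)\in\bF(\lambda,0)}D_n(\eta)=\prod_{i=1}^r\sum_{\ell_i=0}^{m_i}\binom{m_i}{\ell_i}d_{n,i}^{\,m_i-\ell_i}d_{n,i-1}^{\,\ell_i}=D_{n+1}(\lambda).
\end{equation}
Apply this with $n=2r-2$ and with $\eta$ in place of $\lambda$. As $d_{2r-2,r}=0$, only rows ending in $0$ contribute. For them $s_r$ is forced to be zero, so they correspond to the elements of $\bF(\eta)$. Thus $\sum_{(\nu,\bs')\in\bF(\eta)}D_{2r-2}(\nu)=D_{2r-1}(\eta)$. By induction on $r$ we have $|\PP^{r-1}_\nu|=D_{2r-2}(\nu)$, and \eqref{pascal} with $n=2r-1$ gives $|\PP^r_\lambda|=D_{2r}(\lambda)$.
\end{proof}

\begin{proposition}\label{lower}
We have $\dim W(\lambda)\ge|\PP^r_\lambda|$.
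\end{proposition}

\begin{proof}
Let $\fg[t]$ act on $V=\bigotimes_iV(\varpi_i)^{\otimes m_i}$ by evaluating $t$ at distinct complex numbers in the different factors. By Lagrange interpolation, the action of any $x\in\fg$ in any single factor is realized by an element of $\fg[t]$. So the product $v$ of the highest weight vectors generates $V$. Filter $V=\bU(\fg[t])v$ by the degree in $t$. The associated graded $\fg[t]$-module is generated by the class of $v$. This class satisfies \eqref{rel}: for $s>0$ the vector $(H\otimes t^s)v$ lies in $\CC v$ and so has zero class in degree $s$, and the other relations already hold in $V$. Hence $\dim W(\lambda)\ge\dim V$, which is $|\PP^r_\lambda|$ by Proposition~\ref{count}.
\end{proof}

\begin{theorem}[Ravinder]\label{main}
For every dominant integral weight $\lambda$ of $\fsp_{2r}$, the vectors $v_\pop\,w_\lambda$, $\pop\in\PP^r_\lambda$, form a basis of $W(\lambda)$.
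\end{theorem}

The proof is in \S\ref{proof}. We first record the consequences drawn in \cite{R}.

\begin{corollary}
We have $\dim W(\lambda)=\prod_i(\dim W(\varpi_i))^{m_i}$. The vectors $v_\pop w_\lambda$ of degree zero form a basis of $\bU(\fg)w_\lambda\cong V(\lambda)$. The graded character of $W(\lambda)$ is
\[
\sum e^{\sum_j(2|\eta^j|-|\lambda^j|-|\lambda^{j-1}|)\varepsilon_j}
\prod_{1\le i\le j\le r}\qbin{\lambda^j_i-\lambda^j_{i+1}}{\lambda^j_i-\eta^j_i}
\prod_{1\le i\le j<r}\qbin{\eta^{j+1}_i-\eta^{j+1}_{i+1}}{\eta^{j+1}_i-\lambda^j_i},
\]
summed over the patterns with $\lambda^r=\lambda$, where $\lambda^j_{j+1}=0$ and $|\lambda^0|=0$.
\end{corollary}

\begin{proof}
The first claim follows from Proposition~\ref{count}, and the second holds because the basis is homogeneous. For the third, use \eqref{weight} repeatedly, and recall that the Gaussian binomial $\qbin m\ell$ counts by size the partitions in an $\ell\times(m-\ell)$ rectangle.
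\end{proof}

\subsection{}
The spanning property will come from the following statement about coinvariants.

\begin{proposition}\label{coinv}
Let $r\ge1$. The vectors $\bx_{r-1}(\bs')\,\bx_{\overline r}(\bs)\,w_\lambda$, indexed by \eqref{two}, span $W(\lambda)$ modulo $\fn^-_{r-1}[t]\,W(\lambda)$.
\end{proposition}

To pass from coinvariants to the whole module we use a lemma valid for any $\fs$.

\begin{lemma}\label{lift}
Let $M$ be a finite-dimensional graded $\fs[t]$-module. Let $v_1,\dots,v_n$ be homogeneous vectors, possibly zero, of dominant weights $\mu_1,\dots,\mu_n$, which span $M$ modulo $\fn^-[t]M$.
\begin{enumerate}
\item After renumbering, the submodules $M_p=\sum_{q\le p}\bU(\fs[t])v_q$ satisfy $M_n=M$, and $w_{\mu_p}\mapsto v_p$ defines a surjection $W(\mu_p)\to M_p/M_{p-1}$.
\item Let $\fa\subset\fn^-$ be a subalgebra, and let $\cB_p\subset\bU(\fn^-[t])$ be such that $\cB_pw_{\mu_p}$ spans $W(\mu_p)$ modulo $\fa[t]W(\mu_p)$. Then $\bigcup_p\cB_pv_p$ spans $M$ modulo $\fa[t]M$.
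\end{enumerate}
\end{lemma}

\begin{proof}
Since $\fn^-[t]$ lowers weights, it acts nilpotently on $M$. Iterating the hypothesis therefore gives $M=\sum_q\bU(\fn^-[t])v_q$.

Grade $M$ by the pairs (height of the weight, degree), where height is the linear form equal to $1$ on each simple root. Order these pairs lexicographically, and number the $v_p$ so that their pairs are non-increasing. If $x\in\fn^+[t]\oplus(\fh\otimes t\CC[t])$, every component of $xv_p$ has a larger pair than $v_p$. No such pair occurs in the graded subspace $\bU(\fn^-[t])v_q$ when $q\ge p$. Hence $xv_p\in M_{p-1}$. The class of $v_p$ in $M_p/M_{p-1}$ thus satisfies the first two relations of \eqref{rel}. It satisfies the third because the module is finite-dimensional. This proves (1).

By (1), $M_p\subset\operatorname{span}(\cB_pv_p)+\fa[t]M+M_{p-1}$ for every $p$, and (2) follows.
\end{proof}

\subsection{}\label{proof}
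\emph{Proof of Theorem~\ref{main} from Proposition~\ref{coinv}.}
We use induction on $r$, the case $r=0$ being trivial. By \eqref{weight}, the vector $\bx_{r-1}(\bs')\bx_{\overline r}(\bs)w_\lambda$ has the dominant weight $\nu$ for $\fsp_{2r-2}$. By induction, the local Weyl module $W(\nu)$ of $\fsp_{2r-2}[t]$ is spanned by the $v_{\pop'}w_\nu$, $\pop'\in\PP^{r-1}_\nu$. Corollary~\ref{findim} and Proposition~\ref{coinv} allow us to apply Lemma~\ref{lift}(2) with $M=W(\lambda)$, $\fs=\fsp_{2r-2}$ and $\fa=0$. It shows that the vectors
\[
v_{\pop'}\,\bx_{r-1}(\bs')\,\bx_{\overline r}(\bs)\,w_\lambda=v_\pop\,w_\lambda,\qquad\pop\in\PP^r_\lambda,
\]
span $W(\lambda)$. By Proposition~\ref{lower} they form a basis.\qed

\subsection{}
The filtration by local Weyl modules found in \cite{R} also follows.

\begin{corollary}
As an $\fsp_{2r-2}[t]$-module, $W(\lambda)$ has a filtration with one quotient $W(\nu)$ for each choice \eqref{two}.
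\end{corollary}

\begin{proof}
By Theorem~\ref{main}, the dimensions of these $W(\nu)$ add up to $\dim W(\lambda)$. The surjections in Lemma~\ref{lift}(1) are therefore isomorphisms.
\end{proof}

\section{Proof of Proposition~\ref{coinv}}

\subsection{}
We begin by lowering the rank by one in type $A$.

\begin{proposition}\label{typeA}
Let $\mu=(\mu_1\ge\dots\ge\mu_{r+1})$ be an integer sequence. The vectors $\by_r(\bs)\,\tw_\mu$, for $(\eta,\bs)\in\bF(\mu)$, span the quotient $Q=\tW(\mu)/\fm_r[t]\tW(\mu)$.
\end{proposition}

\begin{proof}
Put $w=\tw_\mu$, $m_i=\mu_i-\mu_{i+1}$ and $y_i=E_{r+1,i}$ for $1\le i\le r$. The $y_i$ commute and span a complement to $\fm_r$ in $\fm_{r+1}$. By PBW, $Q$ is the sum, over $(\ell_1,\dots,\ell_r)\in\NN^r$, of the images of the linear maps
\[
\phi:\Lambda=\Lambda_{\ell_1}\otimes\dots\otimes\Lambda_{\ell_r}\longrightarrow Q,\qquad
p_1\otimes\dots\otimes p_r\longmapsto y_1^{\ell_1}\langle p_1\rangle\cdots y_r^{\ell_r}\langle p_r\rangle\,w.
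\]
Fix $(\ell_1,\dots,\ell_r)$. For $p\in\Lambda_{\ell_i}$, let $p^{(i)}\in\Lambda$ have $p$ in the $i$th factor and $1$ in the others.

\smallskip
\emph{The kernel of $\phi$ is an ideal.}
Let $H_i=\frac1{r+1}\mathrm{Id}-E_{i,i}$, so that $[H_i,y_j]=\delta_{i,j}\,y_j$. For $k\ge1$, the element $H_i\otimes t^k$ normalizes $\fm_r[t]$ and hence acts on $Q$. It kills $w$, so commuting it to the right gives
\[
(H_i\otimes t^k)\,\phi(P)=\phi\bigl((t_1^k+\dots+t_{\ell_i}^k)^{(i)}P\bigr),\qquad P\in\Lambda.
\]
Thus $\ker\phi$ is stable under multiplication by the power sums, which generate $\Lambda$.

\smallskip
\emph{The kernel contains $h_k^{(i)}$ whenever $k\in\NN$ and $k>m_i-\ell_i$.}
Lemma~\ref{garland} gives $f_i^{\ell_i}\langle h_k\rangle w=0$. Put $Y=\prod_{j\ne i}y_j^{\ell_j}$, so that $\phi(h_k^{(i)})$ is the class of $Y\,y_i^{\ell_i}\langle h_k\rangle w$. For $i=r$ this is zero because $y_r=f_r$.

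Let $i<r$. Then $f_i\in\fm_r$ and $[y_j,f_i]=\delta_{j,i+1}\,y_i$. Work modulo the right ideal $\fm_r[t]\bU(\fm_{r+1}[t])$. For a polynomial $Z$ in the $y_j\otimes t^a$ we have $Z\,(f_i\otimes t^s)\equiv[Z,f_i\otimes t^s]$. The map $Z\mapsto[Z,f_i\otimes t^s]$ is the derivation which sends $y_{i+1}\otimes t^a$ to $y_i\otimes t^{a+s}$ and kills the other variables. Applying $\ell_i$ such derivations in succession, we obtain
\[
Y\,y_{i+1}^{\ell_i}\,f_i^{\ell_i}\langle p\rangle\equiv\frac{(\ell_i+\ell_{i+1})!}{\ell_{i+1}!}\;Y\,y_i^{\ell_i}\langle p\rangle
\]
for every monomial $p$ in $t_1,\dots,t_{\ell_i}$, and hence for every polynomial. For $p=h_k$ the left side kills $w$, so $\phi(h_k^{(i)})=0$.

\smallskip
\emph{Conclusion.}
If $\ell_i>m_i$ for some $i$, the ideal $\ker\phi$ contains $h_0^{(i)}=1$, and $\phi=0$. Assume that $\ell_i\le m_i$ for all $i$. The first row of the Jacobi--Trudi determinant for $S_\kappa$ is $h_{\kappa_1},h_{\kappa_1+1},\dots$, so $S_\kappa^{(i)}\in\ker\phi$ whenever $\kappa_1>m_i-\ell_i$. The remaining Schur polynomials in $\Lambda_{\ell_i}$ have degree at most $m_i-\ell_i$ in each variable. The image of $\phi$ therefore lies in the span of the vectors
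\[
\prod_{i=1}^r\prod_{a=1}^{\ell_i}\bigl(y_i\otimes t^{s_i(a)}\bigr)\,w,\qquad 0\le s_i(1)\le\dots\le s_i(\ell_i)\le m_i-\ell_i.
\]
These are the $\by_r(\bs)w$ with $(\eta,\bs)\in\bF(\mu)$ and $\eta_i=\mu_i-\ell_i$.
\end{proof}

\subsection{}
Next we show that the relations of $W(\lambda)$ over $\fn^-[t]$ all come from rank one.

\begin{lemma}\label{ann}
There are sets $I_m\subset\CC[z_0,z_1,\dots]$, depending only on $m\in\NN$, with the following property. For every $\fs$ and every dominant weight $\lambda=\sum m_i\varpi_i$, the annihilator of $w_\lambda$ in $\bU(\fn^-[t])$ is the left ideal generated by the elements $R(f_i,\,f_i\otimes t,\,f_i\otimes t^2,\dots)$, for all $i$ and all $R\in I_{m_i}$.
\end{lemma}

\begin{proof}
Let $M(\lambda)$ be the $\fs[t]$-module generated by a vector $v$ subject only to the first two relations of \eqref{rel}. It is free over $\bU(\fn^-[t])$ with basis $v$, and
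\[
W(\lambda)=M(\lambda)\Big/\sum_i\bU(\fs[t])\,u_i,\qquad u_i=f_i^{m_i+1}v.
\]
Write $\fh\oplus\fn^+=\fb_i\oplus\fr_i$, where $\fb_i=\CC\alpha_i^\vee\oplus\CC e_i$, and $\fr_i$ is the sum of $\ker\alpha_i\subset\fh$ and the root spaces $\fs_\alpha$ with $\alpha>0$, $\alpha\ne\alpha_i$. The algebra $(\ker\alpha_i)[t]$ commutes with $f_i$, so it acts on $u_i$ by scalars. Each of the $\fs_\alpha[t]$ kills $u_i$, since $\lambda-(m_i+1)\alpha_i+\alpha$ is not a weight of $M(\lambda)$. By PBW,
\[
\bU(\fs[t])\,u_i=\bU(\fn^-[t])\,\bU(\fb_i[t])\,u_i.
\]
The space $\bU(\fb_i[t])u_i$ lies in $\CC[f_i,f_i\otimes t,\dots]\,v$. The latter is the module $M(m_i\varpi_1)$ for the copy of $\fsl_2[t]$ determined by $e_i,\alpha_i^\vee,f_i$. So $\bU(\fb_i[t])u_i$ consists of the vectors $R(f_i,f_i\otimes t,\dots)v$, with $R$ in a set that depends only on $m_i$.
\end{proof}

Let $\pi:\fn^-_r\to\fm_{r+1}$ send a matrix to its upper left corner of size $r+1$, with the index $-r$ renamed $r+1$. Taking this corner respects products of lower triangular matrices, so $\pi$ is a Lie algebra homomorphism. From \S\ref{matrices},
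\[
\pi(x^-_{i,j})=E_{j+1,i},\qquad\pi(x^-_{i,\overline r})=E_{r+1,i},\qquad\pi(x^-_{i,\overline j})=0\quad(j<r).
\]
Thus $\pi$ is surjective, $\pi(f_i)=f_i$ for $1\le i\le r$, and $\pi(\fn^-_{r-1})=\fm_{r-1}$. Its kernel $\fk$ is spanned by the $x^-_{i,\overline j}$ with $j<r$, and so lies in $\fn^-_{r-1}$. We also write $\pi$ for the induced surjection $\bU(\fn^-_r[t])\to\bU(\fm_{r+1}[t])$, whose kernel is $\fk[t]\bU(\fn^-_r[t])$.

\begin{proposition}\label{transfer}
Let $\lambda$ be a dominant weight of $\fsp_{2r}$ and put $\mu=(\lambda,0)$. The rule $u\,w_\lambda\mapsto\pi(u)\,\tw_\mu$, for $u\in\bU(\fn^-_r[t])$, defines a surjection $W(\lambda)\to\tW(\mu)$ with kernel $\fk[t]W(\lambda)$. It induces an isomorphism
\[
W(\lambda)/\fn^-_{r-1}[t]W(\lambda)\;\cong\;\tW(\mu)/\fm_{r-1}[t]\tW(\mu).
\]
\end{proposition}

\begin{proof}
The weights $\lambda$ and $\mu$ have the same coefficients $m_1,\dots,m_r$. Since $\pi$ is surjective and $\pi(f_i)=f_i$, Lemma~\ref{ann} shows that $\pi$ maps the annihilator of $w_\lambda$ onto that of $\tw_\mu$. So the map is well defined and surjective, and its kernel is $\fk[t]\bU(\fn^-_r[t])w_\lambda=\fk[t]W(\lambda)$. The subspace $\fn^-_{r-1}[t]W(\lambda)$ contains this kernel and has image $\fm_{r-1}[t]\tW(\mu)$, which gives the isomorphism.
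\end{proof}

\subsection{}
\emph{Proof of Proposition~\ref{coinv}.}
Let $\mu=(\lambda,0)$. By Proposition~\ref{typeA}, the vectors $\by_r(\bs)\tw_\mu$, $(\eta,\bs)\in\bF(\mu)$, span $\tW(\mu)$ modulo $\fm_r[t]\tW(\mu)$. The vector $\by_r(\bs)\tw_\mu$ has the dominant weight $\eta$ for $\fsl_r$. By the same proposition in rank $r-1$ (trivially, if $r=1$), the vectors $\by_{r-1}(\bs')\tw_\eta$, $(\nu,\bs')\in\bF(\eta)$, span $\tW(\eta)$ modulo $\fm_{r-1}[t]\tW(\eta)$.

Apply Lemma~\ref{lift}(2) with $M=\tW(\mu)$, $\fs=\fsl_r$ and $\fa=\fm_{r-1}$. It shows that the vectors
\[
\by_{r-1}(\bs')\,\by_r(\bs)\,\tw_\mu=\pi\bigl(\bx_{r-1}(\bs')\,\bx_{\overline r}(\bs)\bigr)\,\tw_\mu
\]
span $\tW(\mu)$ modulo $\fm_{r-1}[t]\tW(\mu)$. Proposition~\ref{transfer} completes the proof.\qed

\begin{remark}
It matters that $\fsl_r$ acts here on the quotient $\tW(\mu)$, as a subalgebra of $\fsl_{r+1}$. In $W(\lambda)$ itself, the weight of $\bx_{\overline r}(\bs)w_\lambda$ takes the value $\eta_{r-1}-\eta_r+|\lambda|-|\eta|$ on $\alpha_{r-1}^\vee$. So its weight for the subalgebra $\fsl_r\subset\fsp_{2r}$ is in general not $\eta$. The proof of \cite[Proposition 4.4(2)]{R} treats it as $\eta$, and appears to need a further argument at that point. The argument above does not depend on that step.
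\end{remark}

\end{document}
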